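\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\TW}{\mathrm{TW}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Fluctuations in the Ulam-Hammersley problem\\ for multiset permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shuffle a word in which each of the letters $1,\dots,n$ occurs $k$ times, $k$ being an arbitrary function of $n$. We prove that the longest non-decreasing subsequence always has Tracy-Widom fluctuations, and that the longest increasing subsequence has them exactly when $n-k\gg\sqrt n$. When $n-k$ is of order $\sqrt n$ the limit is an explicit discrete law. All moments converge. This sharpens the first-order results of Gerin and answers his question on KPZ exponents. The convergence in distribution extends to unequal multiplicities. The proof de-Poissonizes a contour integral, one letter at a time.
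\end{abstract}

\section{Introduction}

Let $S_{k;n}$ be uniform among the words on $\{1,\dots,n\}$ that contain each letter $k$ times. For a word $S$ we denote by $\L_<(S)$ and $\L_\leq(S)$ the maximal lengths of a strictly increasing and of a non-decreasing subsequence.

For $k=1$ the two lengths coincide, and their study is the Ulam-Hammersley problem. Baik, Deift and Johansson \cite{BDJ} proved that $n^{-1/6}(\L_<(S_{1;n})-2\sqrt n)$ converges to the GUE Tracy-Widom law $\TW$. For general $k=k_n$, Gerin \cite[Theorems 1 and 2]{Gerin} obtained the first order:
$$
\E[\L_<(S_{k;n})]=2\sqrt{nk}-k+o(\sqrt{nk})\quad(k\le n),\qquad
\E[\L_\leq(S_{k;n})]=2\sqrt{nk}+k+o(\sqrt{nk}).
$$
He suggested that the fluctuations might be of order $(nk)^{1/6}$ when $k$ is not too large, and asked for which sequences $(k_n)$ the KPZ exponents survive. We determine the fluctuations for all sequences. Put
$$
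\mu_\pm=2\sqrt{nk_n}\pm k_n,\qquad
\sigma_\pm=(nk_n)^{1/6}\big|1\pm\sqrt{k_n/n}\big|^{2/3}.
$$
Let $\Lambda_m$ be the largest eigenvalue of the $m\times m$ GUE, normalized so that the eigenvalues have density proportional to $\prod_{i<j}(x_i-x_j)^2\prod_i e^{-x_i^2/2}$.

\begin{theo}[Longest increasing subsequences]\label{Th:Strict}
Let $(k_n)$ be a sequence of positive integers.
\begin{itemize}
\item[(i)] If $(n-k_n)/\sqrt n\to+\infty$ then, in distribution and with all moments,
$$
\frac{\L_<(S_{k_n;n})-\mu_-}{\sigma_-}\longrightarrow \TW.
$$
\item[(ii)] If $(n-k_n)/\sqrt n\to\alpha\in[-\infty,+\infty)$ then $n-\L_<(S_{k_n;n})$ converges, in distribution and with all moments, to the non-negative integer random variable $Z_\alpha$ defined by
$$
\P(Z_\alpha\geq m)=\P(\Lambda_m\leq\alpha),\qquad m\geq1.
$$
In particular $Z_{-\infty}=0$.
\end{itemize}
\end{theo}

\begin{theo}[Longest non-decreasing subsequences]\label{Th:Weak}
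For every sequence $(k_n)$ of positive integers we have, in distribution and with all moments,
$$
\frac{\L_\leq(S_{k_n;n})-\mu_+}{\sigma_+}\longrightarrow \TW.
$$
\end{theo}

Thus, in Theorems \ref{Th:Strict}(i) and \ref{Th:Weak}, the mean is
$$
2\sqrt{nk_n}\pm k_n+\big(\E[\TW]+o(1)\big)\sigma_\pm,\qquad \E[\TW]\approx-1.771,
$$
and the variance is equivalent to $\mathrm{Var}(\TW)\sigma_\pm^2$. The order $(nk_n)^{1/6}$ is correct for $\L_\leq$ if and only if $k_n=O(n)$, and for $\L_<$ if and only if $\limsup k_n/n<1$. Every sequence $(k_n)$ has a subsequence in one of the regimes of Theorem \ref{Th:Strict}, so no scale is left out.

\paragraph{Strategy of proof and organization of the paper.}
We study the sums $\sum_i e^{\delta(\lambda_i-i)}$, where $\lambda$ is the RSK shape of the word (Section \ref{Sec:Prelim}). When the multiplicities are Poisson, the joint moments of these sums are contour integrals whose integrand is a product over the letters (Section \ref{Sec:Poisson}). Fixing the multiplicities amounts to extracting a Taylor coefficient in $n$ variables.

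The main point is that this extraction can be done under the integral sign, separately for each letter (Section \ref{Sec:Dep}). Letter $j$ then causes a relative error $o(p_j)$, for certain weights $p_j$, and the saddle point equation says precisely that $\sum_jp_j=1$. The estimate survives the introduction of complex interpolation parameters. This bounds all centered moments, which in turn controls the lower tail (Section \ref{Sec:Airy}). Theorems \ref{Th:Strict} and \ref{Th:Weak} are deduced in Section \ref{Sec:Equal}, where the discrete regime is treated by a separate argument.

\paragraph{Beyond equal multiplicities.}
Let $\kk=(k_1,\dots,k_n)$ be positive integers with sum $N$, and let $S_\kk$ be a uniform word containing $k_j$ copies of each letter $j$. Let $\lambda^+=\lambda$ be its RSK shape and $\lambda^-=\lambda'$ the conjugate shape. Then $\lambda^+_1=\L_\leq(S_\kk)$, and $\lambda^-_1$ has the law of $\L_<(S_\kk)$. Fix a sign $\eps=\pm1$ and put
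$$
J(z)=z+\sum_{j=1}^n\frac{k_j}{z-\eps k_j}.
$$
If $\eps=-1$ we assume that $\sum_j1/k_j>1$. The function $J$ is strictly convex on the half-line $z>\max(0,\eps k_1,\dots,\eps k_n)$, and has a unique critical point $\zeta$ there. Define
\begin{equation}\label{eq:param}
\begin{gathered}
\mu=J(\zeta),\qquad d_j=\zeta-\eps k_j,\qquad B=\sum_j\frac{k_j}{d_j^3},\qquad \sigma=(\zeta^2B)^{1/3},\\
D=\min(\zeta,d_1,\dots,d_n),\qquad R=\sigma D/\zeta.
\end{gathered}
\end{equation}
Let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the Airy point process, so that $\mathfrak a_1$ has law $\TW$.

\begin{theo}[Arbitrary multisets]\label{Th:General}
Along any sequence of multisets such that $R\to\infty$, and for every fixed $\ell$,
$$
\Big(\frac{\lambda^\eps_i-\mu}{\sigma}\Big)_{1\le i\le \ell}\stackrel{(d)}{\longrightarrow}(\mathfrak a_i)_{1\le i\le\ell}.
$$
\end{theo}

For $\eps=-1$ we have $R=\sigma$, so the hypothesis is also necessary, because $\lambda_1^-$ is an integer. For $\eps=+1$ it holds for instance if the number of most frequent letters tends to infinity, or if $N\to\infty$ and $\max_jk_j\le\frac12\sqrt N$ (see Section \ref{Sec:Prelim}).

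\paragraph{Comparison with previous works.}
For multiset permutations with $k\geq2$ we know of no earlier fluctuation theorem. Besides \cite{Gerin}, there are exact results at finite size \cite{AJ,Balogh}. Much more is known for words with \emph{independent} letters.
\begin{itemize}
\item[-] Johansson \cite[Theorem 1.7]{Johansson} proved the Tracy-Widom limit of $\L_\leq$ for uniform words, with the same $\mu_+$ and $\sigma_+$. See also \cite{BH}.
\item[-] Borodin and Olshanski \cite{BO} found the discrete Hermite kernel for these words in the window of Theorem \ref{Th:Strict}(ii). A similar critical regime appears in \cite{GTW}.
\end{itemize}
These results do not pass to $S_{k;n}$ by adding and removing points. Indeed, changing every multiplicity by $\sqrt k$ moves $\mu_+$ by about $\sqrt n+\sqrt k$, which is much larger than $\sigma_+$.

Several of our tools are borrowed. Computing moments with Macdonald difference operators and nested contours is the method of Borodin and Corwin \cite{BC}; see \cite{Aggarwal} for the Schur case. Reaching the Airy process through Laplace transforms goes back to \cite{Soshnikov,Okounkov}, and Ahn \cite{Ahn} combined this idea with difference operators. De-Poissonization by Cauchy's formula is classical in one variable \cite{JS,BOO}. Our contribution is the de-Poissonization in $n$ variables, uniformly in the multiplicities, and the tail bound that comes with it.

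\section{Preliminaries: Young diagrams and parameters}\label{Sec:Prelim}

We use the following standard facts.
\begin{itemize}
\item[(F1)] \cite[Chapter 7]{Stanley} Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$, and $s_\lambda$ the Schur polynomial in $x=(x_1,\dots,x_n)$. The RSK shape of $S_\kk$ equals $\lambda$ with probability
$$
\frac{k_1!\cdots k_n!}{N!}\,f^\lambda\,[x_1^{k_1}\cdots x_n^{k_n}]s_\lambda(x),
$$
and $\sum_\lambda f^\lambda s_\lambda(x)/|\lambda|!=e^{x_1+\dots+x_n}$. The first row $\lambda_1$ equals $\L_\leq(S_\kk)$, and $\lambda'_1$ equals $\L_<$ of the reversed word, which is again uniform.
\item[(F2)] \cite{Okounkov,BOO}, \cite[Theorem 1.4]{Johansson} For a uniform permutation of size $n$ and fixed $\ell$, the vector $\big(n^{-1/6}(\lambda_i-2\sqrt n)\big)_{i\le\ell}$ converges in distribution to $(\mathfrak a_i)_{i\le\ell}$.
\item[(F3)] \cite{SoshnikovDet} Almost surely $\mathfrak a_i\to-\infty$, and a given real number is not one of the $\mathfrak a_i$. The number of $\mathfrak a_i$ in a half-line $[x,\infty)$ has finite exponential moments of all orders.
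\end{itemize}

Set $p_j=k_j/d_j^2$. The equation $J'(\zeta)=0$ and the definitions \eqref{eq:param} give
\begin{equation}\label{eq:weights}
\sum_jp_j=1,\qquad B=\sum_j\frac{p_j}{d_j}\le\frac1D,\qquad R^3=\frac{BD^3}{\zeta},\qquad R\le\sigma.
\end{equation}
We can now check the examples given after Theorem \ref{Th:General}. For $\eps=+1$ we have $d_j\le\zeta$, so $\zeta\ge\sqrt N$ and $B\ge1/\zeta$. If $\zeta\ge2\max k_j$ then $D\geq\zeta/2$ and $R^3\ge\sqrt N/8$. Otherwise each most frequent letter contributes at least $1/2$ to $BD^3/\zeta$.

Put $\xi_i=\lambda_i-i$ if $\eps=+1$, and $\xi_i=\lambda'_i-i+1$ if $\eps=-1$. For $\delta>0$ our observables are
$$
Y_\delta(\lambda)=\sum_{i\ge1}e^{\delta\xi_i},\qquad \widehat Y_\delta=e^{-\delta\mu}Y_\delta.
$$
If $\lambda$ has at most $n$ rows and $q=e^{\eps\delta}$ then
\begin{equation}\label{eq:eigenvalue}
Y_\delta(\lambda)=\eps q^{-n}\Big(\sum_{i=1}^nq^{\lambda_i+n-i}+\frac1{q-1}\Big).
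\end{equation}
For $\eps=+1$ this follows by summing a geometric series. For $\eps=-1$ we also use that $\{\lambda_i+n-i\}_{i\le n}$ and $\{n+i-1-\lambda_i'\}_{i\ge1}$ partition the non-negative integers \cite[I.(1.7)]{Macdonald}.

\section{Poissonization: a contour integral}\label{Sec:Poisson}

\subsection{The exact formula}

Fix $\delta_1,\dots,\delta_m>0$, and put $q_a=e^{\eps\delta_a}$ and $\beta_a=|q_a-1|$. Define
$$
G(x)=e^{-(x_1+\dots+x_n)}\sum_\lambda\frac{f^\lambda}{|\lambda|!}s_\lambda(x)\prod_{a=1}^mY_{\delta_a}(\lambda).
$$
This is a symmetric entire function, since $Y_\delta(\lambda)=O(e^{\delta|\lambda|})$. For positive $x$ it is the expectation of $\prod_aY_{\delta_a}$ when the multiplicities are independent Poisson variables with means $x_j$.

Let $\omega=e^{3\ii\pi/5}$. For real $v$, let $\Gamma(v)$ be the wedge $\{v+r\omega^{\pm1}:r\ge0\}$, oriented upwards. Note that $q\Gamma(v)=\Gamma(qv)$ for $q>0$, and that $|v+r\omega^{\pm1}|\ge(v+r)/2$ for $v\geq0$. The distance between $\Gamma(v)$ and $\Gamma(v')$ is at least $|v-v'|/2$. We call $v_1,\dots,v_m>0$ \emph{admissible} if
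$$
\min(v_a,q_av_a)>\max(v_b,q_bv_b)\qquad\text{for all }a<b.
$$
For $z_a\in\Gamma(v_a)$ set
\begin{align*}
g_a(x)&=\frac{z_a-\eps x/q_a}{z_a-\eps x}=1+\Big(1-\frac1{q_a}\Big)\Big(\frac{z_a}{z_a-\eps x}-1\Big),\\
C_{ab}&=\frac{(z_a-z_b)(q_az_a-q_bz_b)}{(z_a-q_bz_b)(q_az_a-z_b)}=1+\frac{\beta_a\beta_bz_az_b}{(z_a-q_bz_b)(q_az_a-z_b)}.
\end{align*}

\begin{lem}\label{lem:exact}
If $v_1,\dots,v_m$ are admissible and all the points $\eps x_j$ lie to the left of $\Gamma(v_m)$, then
$$
G(x)=\int_{\Gamma(v_1)\times\dots\times\Gamma(v_m)}\ \prod_{a<b}C_{ab}\ \prod_{a=1}^m\Big(\frac{e^{\beta_az_a}}{\beta_az_a}\prod_{j=1}^ng_a(x_j)\Big)\frac{dz_a}{2\pi\ii}.
$$
\end{lem}

\begin{proof}
By continuity we may take $x$ generic. Let $T_{q,i}$ be the operator that multiplies the variable $x_i$ by $q$, and put
$$
\mathcal D_q=\eps q^{-n}\Big(\sum_{i=1}^n\prod_{j\ne i}\frac{qx_i-x_j}{x_i-x_j}\,T_{q,i}+\frac1{q-1}\Big).
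$$
The sum over $i$ equals $\Delta^{-1}(\sum_iT_{q,i})\Delta$, where $\Delta$ is the Vandermonde determinant. Since $s_\lambda=\det(x_j^{\lambda_i+n-i})/\Delta$, formula \eqref{eq:eigenvalue} gives $\mathcal D_{q_a}s_\lambda=Y_{\delta_a}(\lambda)s_\lambda$. By (F1),
$$
e^{\sum x_j}G(x)=\mathcal D_{q_m}\cdots\mathcal D_{q_1}e^{\sum x_j}.
$$

Let $\phi(x)$ be $e^x$ times a rational function equal to $1$ at $0$. Suppose that $\phi(\eps q_bz)/\phi(\eps z)$ has no pole on or to the left of $\Gamma(v_b)$. Summing the residues at $0,\eps x_1,\dots,\eps x_n$ gives
$$
\mathcal D_{q_b}\prod_j\phi(x_j)=\int_{\Gamma(v_b)}\frac{\phi(\eps q_bz_b)}{\phi(\eps z_b)}\prod_j\big(\phi(x_j)g_b(x_j)\big)\frac{dz_b}{2\pi\ii\,\beta_bz_b}.
$$
The factor $e^{\beta_bz_b}$ ensures convergence and allows the contour to be closed on the left.

We use this identity for $b=1,\dots,m$ in turn, under the previous integrals, with $\phi(x)=e^x\prod_{a<b}g_a(x)$. The ratio in the integrand is then $e^{\beta_bz_b}\prod_{a<b}C_{ab}$. By admissibility, its poles $z_a/q_b$ and $q_az_a$ lie to the right of $\Gamma(v_b)$. Also the points $\eps q_bx_i$ lie to the left of $\Gamma(v_{b-1})$, so the formula from the previous step is valid wherever $\mathcal D_{q_b}$ evaluates it.
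\end{proof}

At $x=\kk$, the factor attached to $z_a$, multiplied by $e^{-\delta_a\mu}$, is
\begin{equation}\label{eq:F}
F_a(z_a):=\frac{e^{\beta_az_a-\delta_a\mu}}{\beta_az_a}\prod_jg_a(k_j)
=\frac1{\beta_az_a}\exp\int_0^{\delta_a}\big(J(e^{\eps y}z_a)-\mu\big)\,dy.
\end{equation}
The second expression follows by integrating $J$ term by term. We only use it when $e^{\eps y}v_a\geq\zeta$ for $0\le y\le\delta_a$.

\subsection{Non-asymptotic bounds}

\begin{lem}\label{lem:descent}
Let $v\ge\zeta$, $r\ge0$ and $\Theta=1+(v-\zeta)/D$. Then
$$
\Re J(v+r\omega^{\pm1})-\mu\le\min\{B(v-\zeta)^2,\,v-\zeta\}-\frac{Br^2}{4\Theta^3(1+r/D)}.
$$
\end{lem}

\begin{proof}
With $e_j=v-\eps k_j$ we have the identity
$$
J(v+w)=J(v)+J'(v)w+\sum_j\frac{k_j}{e_j^2}\,\frac{w^2}{e_j+w}.
$$
The case $v=\zeta$ reads
\begin{equation}\label{eq:Taylor}
J(\zeta+w)-\mu=\sum_jp_j\frac{w^2}{d_j+w}.
\end{equation}
Together with \eqref{eq:weights}, this bounds $J(v)-\mu$ by the minimum in the statement.

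Now take $w=r\omega^{\pm1}$. We have $J'(v)\ge0$, and both $\Re\omega$ and $\Re\omega^2$ are less than $-1/4$. So $\Re(J'(v)w)\le0$ and
$$
\Re\frac{w^2}{e_j+w}=\frac{r^2(e_j\Re\omega^2+r\Re\omega)}{|e_j+w|^2}\le-\frac{r^2}{4(e_j+r)}.
$$
Finally $e_j\le\Theta d_j$ and $e_j+r\le\Theta d_j(1+r/D)$.
\end{proof}

Until the end of Section \ref{Sec:Dep} we fix $m\geq1$ and $T\ge1$. The constants $c,C>0$ may change from line to line. They depend only on $m$ and $T$, and $R$ is assumed large enough in terms of $m$ and $T$. We take
\begin{equation}\label{eq:setting}
1\le s\le R,\qquad t_a\in[1/T,T],\qquad\delta_a=\frac{t_a}{s\sigma},\qquad W=\frac{\zeta\sqrt s}{\sigma},\qquad\eta=s^{-3/2}.
\end{equation}
The value $s=1$ will give the limit law, and larger values the lower tail. Directly from the definitions,
\begin{equation}\label{eq:scales}
\delta_a\zeta=t_a\eta W,\qquad BW^2=s\sigma,\qquad \frac W\zeta\le\frac WD\le R^{-1/2},\qquad\delta_a\le\frac TR.
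\end{equation}

The \emph{main contours} are given by $v_a=\zeta+10T(m+1-a)W$. On them we write $z_a=\zeta+Wu_a$, so that $u_a$ runs over a fixed wedge. Since $v_a\le2\zeta$,
\begin{equation}\label{eq:shift}
|e^{\eps y}v_a-v_a|\le4\delta_a\zeta\le4TW\qquad(0\le y\le\delta_a).
\end{equation}
Hence the $v_a$ are admissible, with gaps of at least $2TW$, and $\zeta\le e^{\eps y}v_a\le\zeta+CW$.

\begin{lem}\label{lem:bounds}
On the main contours,
\begin{equation}\label{eq:dom}
|F_a(z_a)|\le\frac C{\eta W}e^{-c|u_a|},\qquad|C_{ab}-1|\le C\eta^2(1+|u_a|)(1+|u_b|).
\end{equation}
Put $w_a=u_a+\eps\eta t_a/2$. As $R\to\infty$, uniformly in $s$ and for bounded $u_a,u_b$,
\begin{align}
\eta WF_a(z_a)&=t_a^{-1}\exp\big(t_aw_a^2+\eta^2t_a^3/12\big)+o(1),\label{eq:limF}\\
C_{ab}&=1+\frac{\eta^2t_at_b}{(w_a-w_b)^2-\eta^2(t_a+t_b)^2/4}+o(1).\label{eq:limC}
\end{align}
\end{lem}

\begin{proof}
Write $z_a=v_a+Wr\omega^{\pm1}$. The point $e^{\eps y}z_a$ has the form $v+Wr'\omega^{\pm1}$, with $\zeta\le v\le\zeta+CW$ and $r'\ge r/2$. Lemma \ref{lem:descent} applies with $\Theta\le2$. As $W\le D$, it gives
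$$
\Re J(e^{\eps y}z_a)-\mu\le BW^2\Big(C-\frac{r'^2}{32(1+r')}\Big)\le s\sigma(C-cr).
$$
Insert this in \eqref{eq:F} and use $\beta_a|z_a|\ge\delta_a\zeta/4\geq c\eta W$. This is the bound on $F_a$. In $C_{ab}-1$, both factors of the denominator have modulus at least $TW$ by \eqref{eq:shift}, while $\beta_a|z_a|\le C\eta W(1+|u_a|)$. This completes \eqref{eq:dom}.

For bounded $u_a$ and $y=t/(s\sigma)$ with $0\le t\le t_a$, \eqref{eq:scales} shows that
$$
e^{\eps y}z_a=\zeta+W(u_a+\eps\eta t+o(1)),\qquad\beta_az_a=t_a\eta W(1+o(1)).
$$
These two relations give \eqref{eq:limC}. By \eqref{eq:Taylor}, $J(\zeta+w)-\mu=Bw^2(1+O(|w|/D))$ for $|w|\le D/2$. So the exponent in \eqref{eq:F} is
$$
\int_0^{t_a}(u_a+\eps\eta t)^2dt+o(1)=t_aw_a^2+\eta^2t_a^3/12+o(1).\qedhere
$$
\end{proof}

\section{De-Poissonization}\label{Sec:Dep}

\subsection{One letter at a time}

Let $\mathcal T_k$ be the closed triangle with vertices $k$ and $k+4ke^{\pm2\ii\pi/3}$. It contains $0$ in its interior, and $|x|\le4k$ and $|x-k|\le4k$ on $\mathcal T_k$. On its positively oriented boundary consider the complex measure
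$$
\nu_k(dx)=k!\,e^xx^{-k-1}\frac{dx}{2\pi\ii}.
$$
By (F1) and Cauchy's formula, the shape of $S_\kk$ satisfies
\begin{equation}\label{eq:Cauchy}
\E\Big[\prod_aY_{\delta_a}\Big]=\int G(x)\,\nu_{k_1}(dx_1)\cdots\nu_{k_n}(dx_n).
\end{equation}
We write $\nu(g)=\int g\,d\nu$. Cauchy's formula and Lemma \ref{lem:nu} in the appendix give
\begin{equation}\label{eq:nu}
\nu_k(1)=1,\quad\nu_k(x-k)=0,\quad\int|x-k|^2|\nu_k|(dx)\le Ck,\quad|\nu_k|\big(\{|x-k|>k/2\}\big)\le Ce^{-ck}.
\end{equation}

When $\eps=-1$, a large triangle $-\mathcal T_{k_j}$ crosses the main contours, and we have to cut it. Call the letter $j$ \emph{heavy} if $\eps=-1$ and $k_j>\zeta/8$. Let $\mathcal K_j=\mathcal T_{k_j}\cap\{|x-k_j|\le k_j/2\}$ if $j$ is heavy, and $\mathcal K_j=\mathcal T_{k_j}$ otherwise. Let $\tilde\nu_j$ be the restriction of $\nu_{k_j}$ to the convex set $\mathcal K_j$. By Lemma \ref{lem:geometry}, for all $v\ge\zeta$ and $x\in\mathcal K_j$, the point $\eps x$ lies to the left of $\Gamma(v)$ and
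\begin{equation}\label{eq:far}
|v+r\omega^{\pm1}-\eps x|\ge c\,(v-\eps k_j+r)\qquad(r\ge0).
\end{equation}

If $\eps=-1$ then $D=\zeta$, and \eqref{eq:weights} gives $R=\sigma\le\sigma^3\le\zeta$. So a heavy letter satisfies $k_j\ge R/8$ and $p_j\ge1/(81k_j)$. Consequently, for every $c>0$ there is $C$ such that
\begin{equation}\label{eq:heavy}
e^{-ck_j}\le Cp_je^{-cR/16}\qquad\text{for all heavy }j.
\end{equation}

For $\theta\in\mathbb C^m$ define
$$
g_\theta(x)=\prod_{a=1}^m\big(1+\theta_a(g_a(x)-1)\big).
$$
If $\theta=\mathbf 1_A$ is the indicator of $A\subset\{1,\dots,m\}$, then $g_\theta=\prod_{a\in A}g_a$.

\begin{lem}\label{lem:letter}
Let $z_a\in\Gamma(v_a)$ with arbitrary $v_a\ge\zeta$, and let $|\theta_a|\le2/\eta$ for all $a$. Then
$$
\Big|\frac{\tilde\nu_j(g_\theta)}{g_\theta(k_j)}-1\Big|\le CR^{-1/2}p_j.
$$
If \eqref{eq:far} holds for each $v=v_a$ and all $x\in\mathcal T_{k_j}$, the same bound holds for $\nu_{k_j}$, and moreover $|g_\theta(x)/g_\theta(k_j)|\le C$ on $\mathcal T_{k_j}$.
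\end{lem}

\begin{proof}
Write $z_a=v_a+r\omega^{\pm1}$ and $y=v_a-\zeta+r\ge0$. Wherever \eqref{eq:far} holds,
$$
|z_a-\eps x|\ge cd_j,\qquad\frac{|z_a|}{|z_a-\eps x|}\le C\frac{\zeta+y}{d_j+y}\le C\frac\zeta D.
$$
The second expression for $g_a$ and \eqref{eq:scales} then give
$$
|g_a-1|+d_j|g_a'|+d_j^2|g_a''|\le C\delta_a\zeta/D\le C\eta R^{-1/2}.
$$
Hence each factor of $g_\theta$ lies within $1/2$ of $1$, and $d_j|g_\theta'|+d_j^2|g_\theta''|\le CR^{-1/2}$. Let $P(x)=g_\theta(k_j)+g_\theta'(k_j)(x-k_j)$. On the convex set under consideration,
$$
|g_\theta(x)-P(x)|\le CR^{-1/2}|x-k_j|^2/d_j^2.
$$
By \eqref{eq:nu}, this remainder integrates to at most $CR^{-1/2}k_j/d_j^2=CR^{-1/2}p_j$, and $\nu_{k_j}(P)=g_\theta(k_j)$.

It remains to compare $\tilde\nu_j(P)$ with $\nu_{k_j}(P)$ when $j$ is heavy. In that case $k_j\le d_j$, so $|P|\le C$ on $\mathcal T_{k_j}$ and the difference is $O(e^{-ck_j})$. We conclude with \eqref{eq:heavy}.
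\end{proof}

On the main contours define
$$
\Psi(\theta)=\prod_{a<b}\big(1+\theta_a\theta_b(C_{ab}-1)\big)\ \prod_{j=1}^n\frac{\tilde\nu_j(g_\theta)}{g_\theta(k_j)}.
$$
Since $\sum_jp_j=1$, Lemma \ref{lem:letter} and \eqref{eq:dom} show that $\Psi$ is holomorphic on the polydisc $|\theta_a|\le2/\eta$, and that on this polydisc
\begin{equation}\label{eq:key}
\prod_{j=1}^n\frac{\tilde\nu_j(g_\theta)}{g_\theta(k_j)}=1+O(R^{-1/2}),\qquad|\Psi(\theta)|\le C\prod_a(1+|u_a|)^m.
\end{equation}

\begin{lem}\label{lem:truncation}
For every $A\subset\{1,\dots,m\}$, with integration over the main contours,
$$
\E\Big[\prod_{a\in A}\widehat Y_{\delta_a}\Big]=\int\Psi(\mathbf 1_A)\prod_{a\in A}F_a(z_a)\frac{dz_a}{2\pi\ii}+O(e^{-cR}).
$$
\end{lem}

\begin{proof}
We write the proof for $A=\{1,\dots,m\}$. It is the same for any other $A$, including the empty set. By Lemma \ref{lem:exact} and Fubini's theorem, the integral in the statement equals $e^{-\mu\sum\delta_a}\int G\,d\tilde\nu_1\cdots d\tilde\nu_n$. In view of \eqref{eq:Cauchy} we are done if no letter is heavy.

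Otherwise $\eps=-1$. By symmetry of $G$ we may assume $k_1\ge\dots\ge k_n$. The error is the sum, over heavy $j$, of
$$
I_j=e^{-\mu\sum\delta_a}\int G\ d\tilde\nu_1\cdots d\tilde\nu_{j-1}\ d(\nu_{k_j}-\tilde\nu_j)\ d\nu_{k_{j+1}}\cdots d\nu_{k_n}.
$$
To bound $I_j$ we apply Lemma \ref{lem:exact} with other contours, namely $v_a=8^{m+2-a}k_j$. These are admissible, and $v_a\ge64k_j\ge8\zeta$. Write $z_a=v_a+r_a\omega^{\pm1}$.

For $i\ge j$ the triangle $-\mathcal T_{k_i}$ is contained in the disc $\{|x|\le4k_j\}$. So it lies to the left of the contours, and \eqref{eq:far} holds on the whole of $\mathcal T_{k_i}$. We apply Lemma \ref{lem:letter} with $\theta=(1,\dots,1)$. After division by $g_\theta(k_i)$, each letter $i\ne j$ contributes a factor $1+O(p_i)$. By \eqref{eq:nu}, the letter $j$ contributes $O(e^{-ck_j})$. Also $|C_{ab}|\le C(1+r_a)(1+r_b)$. Therefore
$$
|I_j|\le Ce^{-ck_j}\prod_a\int_{\Gamma(v_a)}(1+r_a)^m|F_a(z_a)|\,|dz_a|.
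$$
We bound $F_a$ with \eqref{eq:F} and Lemma \ref{lem:descent}, where now $\zeta\le v\le Ck_j$. Since $1\le\sigma=R\le\zeta=D\le8k_j$, we have
$$
\Theta\le Ck_j,\qquad B=\sigma^3/\zeta^2\ge ck_j^{-2},\qquad ck_j^{-2}\le\delta_a\le T/R.
$$
This gives $|F_a(z_a)|\le Ck_j^2\exp(Ck_j/R-ck_j^{-7}r_a)$, and so $|I_j|\le Ck_j^C\exp(Ck_j/R-ck_j)$. For large $R$ this is at most $Ce^{-ck_j/2}$. Summing over $j$ with \eqref{eq:heavy} proves the lemma.
\end{proof}

\subsection{Moments of the observables}

For $t\in(0,\infty)^m$ define
$$
\mathcal A(t)=\int\prod_{a<b}\Big(1+\frac{t_at_b}{(w_a-w_b)^2-(t_a+t_b)^2/4}\Big)\prod_a\frac{e^{t_aw_a^2+t_a^3/12}}{t_a}\,\frac{dw_a}{2\pi\ii}.
$$
Here $w_a\in\Gamma(v_a')$, with $v_a'-v_b'>(t_a+t_b)/2$ for $a<b$. By Cauchy's theorem the value does not depend on the choice of the $v'_a$. (This is the known expression for $\E\prod_a\sum_ie^{t_a\mathfrak a_i}$, see \cite[Appendix B]{Ahn}, but we will not need that fact.)

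Let $y(\delta_a)=\int F_a(z_a)\,dz_a/2\pi\ii$. By Lemma \ref{lem:exact} this is the Poissonized mean of $\widehat Y_{\delta_a}$. In particular it is real and does not depend on which main contour is used.

\begin{prop}\label{prop:moments}
In the setting \eqref{eq:setting} the following hold.
\begin{itemize}
\item[(i)] If $s=1$ then $\E\big[\prod_a\widehat Y_{\delta_a}\big]\to\mathcal A(t)$ as $R\to\infty$.
\item[(ii)] As $R\to\infty$, uniformly in $s$, $\ \eta\,y(\delta_a)=\dfrac{e^{\eta^2t_a^3/12}}{2\sqrt\pi\,t_a^{3/2}}+o(1)$.
\item[(iii)] $\big|\E\big[\prod_a(\widehat Y_{\delta_a}-y(\delta_a))\big]\big|\le C$.
\end{itemize}
\end{prop}

\begin{proof}
Item (i) follows from Lemma \ref{lem:truncation}, \eqref{eq:key} and Lemma \ref{lem:bounds} by dominated convergence. Item (ii) follows from \eqref{eq:dom}, \eqref{eq:limF} and a Gaussian integral.

For (iii), expand the product and apply Lemma \ref{lem:truncation} to each term. The errors are multiplied by at most $C\eta^{-m}\le CR^{3m/2}$, so they remain bounded. Since $\Psi(\mathbf 1_A)$ does not depend on $z_a$ for $a\notin A$, we obtain
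$$
\E\Big[\prod_a(\widehat Y_{\delta_a}-y(\delta_a))\Big]=\int\Big(\sum_A(-1)^{m-|A|}\Psi(\mathbf 1_A)\Big)\prod_{a=1}^mF_a(z_a)\frac{dz_a}{2\pi\ii}+O(1).
$$
The alternating sum equals $\int_{[0,1]^m}\partial_{\theta_1}\cdots\partial_{\theta_m}\Psi\,d\theta$. By \eqref{eq:key} and Cauchy's inequality on polydiscs of radius $1/\eta$, its modulus is at most $C\eta^m\prod_a(1+|u_a|)^m$. By \eqref{eq:dom}, each of the $m$ integrations then costs a factor $C/\eta$.
\end{proof}

\section{Proof of Theorem \ref{Th:General} and tail bounds}\label{Sec:Airy}

\begin{proof}[Proof of Theorem \ref{Th:General}]
Put $X_i=(\xi_i-\mu)/\sigma$ and $\Xi(\varphi)=\sum_i\varphi(X_i)$. Consider the finite measure on $\mathbb R^m$
$$
M_m(\,\cdot\,)=\E\sum_{i_1,\dots,i_m\geq1}e^{X_{i_1}+\dots+X_{i_m}}\,\mathbf 1\{(X_{i_1},\dots,X_{i_m})\in\,\cdot\,\}.
$$
By Proposition \ref{prop:moments}(i), $\int e^{t\cdot x}M_m(dx)\to\mathcal A(1+t_1,\dots,1+t_m)$ for all $t\in(-1,1)^m$. By the continuity theorem for Laplace transforms, $M_m$ converges weakly to a finite measure determined by $\mathcal A$.

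Let $\varphi$ be bounded, continuous and zero near $-\infty$. Then $\varphi(x)e^{-x}$ is bounded and continuous. Hence $\E[\Xi(\varphi)^m]$ has a finite limit, which is the same for both signs and for all sequences of multisets with $R\to\infty$.

We identify this limit on uniform permutations. For $\kk=(1,\dots,1)$ and $\eps=+1$ we have $\mu=2\sqrt n+1$ and $R\sim\sigma\sim n^{1/6}$. By (F2) and (F3), $\Xi(\varphi)$ then converges in distribution to $\sum_i\varphi(\mathfrak a_i)$. All its moments are bounded, so they converge to those of $\sum_i\varphi(\mathfrak a_i)$.

By (F3) this variable is determined by its moments. Therefore $\Xi(\varphi)\to\sum_i\varphi(\mathfrak a_i)$ in distribution along every sequence with $R\to\infty$. By linearity the convergence holds jointly for finitely many $\varphi$. Squeezing indicators between continuous functions, we get the joint convergence of the numbers of points in finitely many half-lines $(x,\infty)$. This gives $(X_i)_{i\le\ell}\to(\mathfrak a_i)_{i\le\ell}$. Finally $|\xi_i-\lambda_i^\eps|\le i$ and $\sigma\geq R\to\infty$.
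\end{proof}

\begin{prop}[Tail bounds]\label{prop:tails}
There are absolute constants $R_0,C$, and for each $p>0$ a constant $C_p$, such that for every multiset, both signs and all $x>0$,
\begin{align}
\P(\lambda_1^\eps\ge\mu+x\sigma)&\le Ce^{-x}\qquad\text{if }R\ge R_0,\label{eq:upper}\\
\P(\lambda_1^\eps\le\mu-x\sigma)&\le C_p\min(x,R)^{-p}.\label{eq:lower}
\end{align}
\end{prop}

\begin{proof}
On the event in \eqref{eq:upper} we have $\widehat Y_{1/\sigma}\ge e^{x-1}$. Since $\E[\widehat Y_{1/\sigma}]$ is bounded by Proposition \ref{prop:moments}(i), Markov's inequality gives \eqref{eq:upper}.

For \eqref{eq:lower}, by enlarging $C_p$ we may assume that $\min(x,R)$ is large. Take $s=\min(x,R)/2$ and $\delta=1/(s\sigma)$. On the event in \eqref{eq:lower} all the $\xi_i$ are at most $\mu-2s\sigma$, so that
$$
\widehat Y_{2\delta}-e^{-2}\widehat Y_\delta\le0.
$$
On the other hand $2^{-3/2}>e^{-2+1/12}$, so Proposition \ref{prop:moments}(ii) gives
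$$
y(2\delta)-e^{-2}y(\delta)\ge cs^{3/2}.
$$
Thus $|\widehat Y_{2\delta}-y(2\delta)|+|\widehat Y_\delta-y(\delta)|\ge cs^{3/2}$ on this event. By Markov's inequality and Proposition \ref{prop:moments}(iii), with $m$ even and all $t_a$ equal, its probability is at most $Cs^{-3m/2}$. Choose $m\ge p$.
\end{proof}

\section{Proof of Theorems \ref{Th:Strict} and \ref{Th:Weak}}\label{Sec:Equal}

From now on all multiplicities equal $k=k_n$, with $k<n$ whenever we use $\eps=-1$. Then
$$
\zeta=\sqrt{nk}+\eps k,\qquad d_j=\sqrt{nk}=1/B,\qquad\mu=\mu_\eps,\qquad\sigma^3=\sigma_\eps^3=\sqrt{k/n}\,(\sqrt n+\eps\sqrt k)^2.
$$
We may realize $S_{k;n}$ by placing $k$ independent uniform points on each row $[0,1]\times\{j\}$ and reading the heights from left to right. This shows that $\L_<(S_{k;n})$ is stochastically non-decreasing in $k$.

\subsection{The Tracy-Widom regimes}

\begin{proof}[Proof of Theorem \ref{Th:Weak}]
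Here $D=\sqrt{nk}$, so
$$
R^3=\frac{n}{1+\sqrt{n/k}}\ge\frac{\sqrt n}2,\qquad R^2\sigma=BD^2=\sqrt{nk}.
$$
Theorem \ref{Th:General} gives the convergence in distribution. Next, $\L_\leq(S_{k;n})\ge k=\mu-2R^2\sigma$. So the event in \eqref{eq:lower} is empty for $x>2R^2$, while $\min(x,R)\ge\sqrt{x/2}$ for $1\le x\le2R^2$. By Proposition \ref{prop:tails}, both tails of $(\L_\leq-\mu)/\sigma$ decay faster than any power, uniformly in large $n$. Hence all moments converge.
\end{proof}

For increasing subsequences put $h(k)=(\sqrt n-\sqrt{\min(k,n)})^2$. If $k<n$ then $h(k)=n-\mu_-$ and $\sigma_-^3=\sqrt{k/n}\,h(k)$.

\begin{lem}\label{lem:deep}
For all $p>0$, all $n,k$ and all positive $x\ge4h(k)$,
$$
\P\big(n-\L_<(S_{k;n})\ge x\big)\le C_p'x^{-p}.
$$
\end{lem}

\begin{proof}
We may assume $100\le x\le n$. Let $k'=\lceil(\sqrt n-\sqrt x/2)^2\rceil$. Then $n/4\le k'\le k$ and $\sqrt x/2-1\le\sqrt n-\sqrt{k'}\le\sqrt x/2$. So $k'<n$, and the parameters $\mu',\sigma',R'$ of $S_{k';n}$ for $\eps=-1$ satisfy
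$$
n-\mu'\le x/4,\qquad x/16\le\sigma'^3\le x/4,\qquad R'=\sigma'\geq1.
$$
In particular $n-x\le\mu'-\sigma'^2$. By monotonicity in $k$ and \eqref{eq:lower}, the probability is at most $\P(\L_<(S_{k';n})\le\mu'-\sigma'^2)\le C_{3p}\,\sigma'^{-3p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Strict}(i)]
If $k\le n/4$ then $\sigma^3\ge\sqrt n/4$. If $k\ge n/4$ then $\sigma^3\ge h(k)/2\ge(n-k)^2/(8n)$. So $R=\sigma\to\infty$, and Theorem \ref{Th:General} gives the convergence in distribution.

The same inequalities show that $h(k)\le16\sigma^6$ for large $n$. For $1\le x\le64\sigma^5$ we have $\min(x,R)\ge(x/64)^{1/5}$, and we bound $\P(\L_<\le\mu-x\sigma)$ by \eqref{eq:lower}. For $x\ge64\sigma^5$ we have $x\sigma\ge4h(k)$, and Lemma \ref{lem:deep} bounds it by $C_p'x^{-p}$. Together with \eqref{eq:upper}, this gives the convergence of moments.
\end{proof}

\subsection{The discrete regime}

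Let $\Pi$ be the word obtained when each row carries a Poisson process of intensity $k$ instead of exactly $k$ points. When $k$ is large, $S_{k;n}$ can be compared with $\Pi$ directly.

\begin{lem}\label{lem:explore}
Fix $m\geq1$. If $n/k^2\to0$ then
$$
\P(\L_<(S_{k;n})\le n-m)-\P(\L_<(\Pi)\le n-m)\to0.
$$
\end{lem}

\begin{proof}
For $0\le i<m$, let $\tau_i(j)$ be the least $t$ such that $[0,t]\times\{1,\dots,j\}$ contains an increasing subsequence of length $j-i$. It is $0$ if $j\le i$, and $\infty$ if there is no such $t$. Let $\mathrm{next}_j(t)$ be the first point of row $j$ after $t$, or $\infty$ if there is none. With $\tau_{-1}=\infty$,
$$
\tau_i(j)=\min\big\{\tau_{i-1}(j-1),\ \mathrm{next}_j(\tau_i(j-1))\big\},
$$
and $\L_<\le n-m$ if and only if $\tau_{m-1}(n)=\infty$. The event can therefore be decided by visiting the rows in order. In row $j$ we only reveal $\mathrm{next}_j$ at $m$ locations, which are determined by the previous rows.

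Suppose that the part of row $j$ scanned in this way has length $\ell\le1$ and contains $b\le m$ points. Given the previous rows, the likelihood ratio of this observation, for $k$ uniform points against the Poisson process, is
$$
\rho_j=\frac{k(k-1)\cdots(k-b+1)}{k^b}\,(1-\ell)^{k-b}e^{k\ell}.
$$
Let $k\ge m^2$. Using $1-\ell^2\le(1-\ell)e^\ell\le1$ we get
$$
1-m^2/k-k\ell^2\le\rho_j\le e^{b\ell}\le1+e^m\ell.
$$
Hence $|\rho_j-1|\le C(1+(k\ell)^2)/k$, with $C$ depending only on $m$.

Under the Poisson law, and given the previous rows, $\rho_j$ has mean $1$. Moreover $k\ell$ is at most a sum of $m$ variables, each stochastically smaller than a standard exponential. So the conditional second moment of $\rho_j$ is at most $1+C/k^2$. It follows that
$$
\E\Big[\Big(\prod_j\rho_j-1\Big)^2\Big]\le(1+C/k^2)^n-1\to0.
$$
The total variation distance between the two explorations thus tends to zero.
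\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Strict}(ii)]
We have $n/k^2\to0$ and $(n-k)/\sqrt k\to\alpha$. By Lemma \ref{lem:explore}, the limit law can be computed on $\Pi$. This part is known in substance \cite{BO}, and we give a short derivation.

Let $\lambda$ be the shape of $\Pi$. By \cite[Proposition 1.5]{Johansson}, the set $\{\lambda_i+n-i\}_{i\le n}$ is the Charlier ensemble. It is determinantal on the non-negative integers, with kernel $K(x,y)=\sum_{l<n}\psi_l(x)\psi_l(y)$. The $\psi_l$ are the orthonormal Charlier functions
$$
\psi_l(x)=e^{-k/2}\sqrt{\frac{k^{x+l}}{x!\,l!}}\ \sum_{i\geq0}\binom xi\binom li\,i!\,(-k)^{-i}.
$$
Note that $\psi_l(x)=\psi_x(l)$. The event $\lambda_1'\le n-m$ says that the ensemble contains $0,\dots,m-1$. Its probability is therefore
$$
\det\Big[\sum_{l<n}\psi_x(l)\psi_y(l)\Big]_{0\le x,y<m}
=\frac{\E\big[\Delta(U_1,\dots,U_m)^2\,\mathbf 1\{\max_iU_i<n\}\big]}{\E\big[\Delta(U_1,\dots,U_m)^2\big]},
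$$
where the $U_i$ are independent Poisson variables of mean $k$. This equality is the Cauchy-Binet formula: $\psi_x(l)/\sqrt{\P(U_1=l)}$ is a polynomial of degree $x$ in $l$, and the determinant equals $1$ when the restriction $l<n$ is removed.

The variables $(U_i-k)/\sqrt k$ converge to standard Gaussians with all moments. So the ratio tends to $\P(\Lambda_m\le\alpha)$. Finally $h(k)$ is bounded in this regime, and Lemma \ref{lem:deep} gives tightness and the convergence of moments.
\end{proof}

\section{Conclusion: the role of the hypotheses}

Some condition on $R$ is needed in Theorem \ref{Th:General} for $\eps=+1$ as well. Let $N_j(t)$ be the number of points of row $j$ in $[0,t]$. Almost surely
$$
\L_\leq(S_{k;n})=\max_{0=t_0\le\dots\le t_n=1}\ \sum_{j=1}^n\big(N_j(t_j)-N_j(t_{j-1})\big).
$$
If $n$ is fixed and $k\to\infty$, Donsker's theorem shows that $(\L_\leq(S_{k;n})-k)/\sqrt k$ converges to the same functional of $n$ independent Brownian bridges. This limit is non-negative, so it is not an affine image of $\TW$.

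Two questions on unequal multiplicities are left open. We have not classified the limit laws when $R$ stays bounded. We also do not claim convergence of moments in Theorem \ref{Th:General}, because \eqref{eq:lower} stops improving beyond $x=R$.

\appendix
\section{Useful estimates on the triangles}

\begin{lem}\label{lem:nu}
There are absolute constants $c,C>0$ such that, for all $k\geq1$, the density of $|\nu_k|$ with respect to arc length is at most $Ck^{-1/2}\exp(-c|x-k|^2/k)$.
\end{lem}

\begin{proof}
On the boundary of $\mathcal T_k$ we have $|x|\ge\sqrt3k/2$. By Stirling's formula the density is at most $Ck^{-1/2}|e^{x-k}(x/k)^{-k}|$. On the two slanted sides $x=k(1+te^{\pm2\ii\pi/3})$ with $0\le t\le4$, and
$$
\log|e^{x-k}(x/k)^{-k}|=-\frac k2\big(t+\log(1-t+t^2)\big)=-\frac k2\int_0^t\frac{y(1+y)}{1-y+y^2}\,dy\le-ckt^2.
$$
On the vertical side $\Re x=-k$ and $|x|\ge k$, so this logarithm is at most $-2k\le-|x-k|^2/(8k)$.
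\end{proof}

\begin{lem}\label{lem:geometry}
If $v\ge\zeta$ and $x\in\mathcal K_j$, then $\eps x$ lies to the left of $\Gamma(v)$, and \eqref{eq:far} holds with an absolute constant $c$.
\end{lem}

\begin{proof}
Let $\mathcal C=\{re^{\ii\phi}:r\ge0,\ |\phi-\pi|\le\pi/3\}$ and $w=\zeta-d_j/4$. We first check that $\eps\mathcal K_j\subset w+\mathcal C$. This cone contains the disc of radius $\frac{\sqrt3}2(w-y)$ around any real $y<w$.
\begin{itemize}
\item If $\eps=+1$, then $\mathcal K_j\subset k_j+\mathcal C$ and $k_j<w$.
\item If $\eps=-1$ and $j$ is not heavy, then $|x|\le4k_j\le\zeta/2$ and $w\ge23\zeta/32$. Take $y=0$.
\item If $j$ is heavy, then $|x-k_j|\le k_j/2$ and $w+k_j=3d_j/4\geq3k_j/4$. Take $y=-k_j$.
\end{itemize}
Since $w<v$, the cone $w+\mathcal C$ lies to the left of $\Gamma(v)$. Now write
$$
v+r\omega-\eps x=(v-w)+r\omega+(w-\eps x).
$$
The three terms have arguments in $[-\pi/3,3\pi/5]$, an interval of length $14\pi/15$. So the modulus of their sum is at least $\cos(7\pi/15)\,(v-w+r)$. Moreover $v-w\ge(v-\eps k_j)/4$. The case of $\omega^{-1}$ is symmetric.
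\end{proof}

\end{document}
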